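\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Dec}{\mathrm{Dec}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof that decidable objects and \\ double-negation sheaves are Adjointly Opposite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Menni showed that the decidable objects and the double-negation sheaves of a topos are the two sides of a Unity and Identity of Adjointly Opposites exactly when the former have a coreflection that reflects $0$, and that this happens in every stably pre-cohesive topos over a Boolean base. We give a short elementary proof of both assertions. It rests on two observations: a decidable object $X$ embeds in $2^X$, and subobjects of decidable objects are complemented as soon as $\Omega$ has a decidable coreflection. The required adjunction is then a composite of two bijections. Stability is not needed.
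\end{abstract}

\section{Introduction}

In his reading of Cantor, Lawvere \cite{Lawvere94} proposes that a category of spaces contains the category of abstract sets twice: as discrete spaces and as codiscrete ones. The structure involved is a {\em Unity and Identity of Adjointly Opposites} (UIAO) \cite{Lawvere96}, that is, a functor ${\calE \rightarrow \calS}$ with a fully faithful left adjoint and a fully faithful right adjoint. The essential images of these adjoints are its {\em left} and {\em right inclusions}.

An elementary topos $\calE$ has intrinsic candidates for the two inclusions. One is the subcategory ${\Dec(\calE)}$ of {\em decidable} objects, those whose diagonal is complemented. The other is the subcategory ${\calE_{\neg\neg}}$ of sheaves for the double-negation topology. McLarty \cite{McLarty87} showed that they form a UIAO under certain axioms about global elements, and Menni \cite{Menni18} extended this to the setting of Axiomatic Cohesion.

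To state the extension, let ${p : \calE \rightarrow \calS}$ be a geometric morphism and call {\em discrete} the objects in the essential image of $p^*$. The morphism is {\em hyperconnected} if $p^*$ is fully faithful and discrete objects are closed under subobjects. A hyperconnected $p$ is {\em local} if $p_*$ has a right adjoint $p^!$. It is {\em pre-cohesive} if, in addition, $p^*$ has a left adjoint $p_!$ that preserves finite products \cite{LawvereMenni15}. We are concerned with three conditions on $\calE$.

\begin{enumerate}
\item There is a pre-cohesive ${p : \calE \rightarrow \calS}$ with $\calS$ Boolean.
\item There is a UIAO with left inclusion ${\Dec(\calE)}$ and right inclusion ${\calE_{\neg\neg}}$.
\item The subcategory ${\Dec(\calE)}$ is coreflective and the coreflection reflects $0$.
\end{enumerate}

The main theorem of \cite{Menni18} says that {\em the second and third conditions are equivalent and follow from the first, with $p_*$ as the UIAO}. It assumes there that $p$ is {\em stably} pre-cohesive, meaning that all the slices ${\calE/p^* B \rightarrow \calS/B}$ are pre-cohesive too. Menni later removed this assumption \cite{Menni24}. We prove the theorem, without stability, in Corollaries~\ref{CorEquivalence} and~\ref{CorPreCohesive}. The statements are Menni's, and what we offer is a simpler proof.

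\begin{remark}
In \cite{Menni18}, the passage from the first condition to the second goes through the slice of $\calE$ over ${p^*(p_! X)}$, a result on decidable maps, and Proposition~4.4 in \cite{LawvereMenni15}. The passage from the third to the second is a separate argument. It makes ${\Dec(\calE)}$ a topos by the theorem on coalgebras for lex comonads, uses that hyperconnected direct images preserve $\Omega$, deduces that they preserve Heyting complements, and shows that a composite of two adjunctions is an equivalence. None of these steps occurs below. The singleton map replaces the slicing, and both passages then follow from one direct computation of a right adjoint.
\end{remark}

\begin{remark}
Some ingredients are inherited. The density of the counit, the choice of the associated sheaf as codiscrete space, and the observation that $p^! 0$ is subterminal are all in \cite{Menni18}, whose last section strengthens an argument outlined in \cite{McLarty87}. The link between essential localizations and least dense subobjects is studied in \cite{KellyLawvere89, AwodeyBirkedal03}. Lemma~\ref{LemLifting} is a relative of the fact that ${\Dec(\calE)}$ is Boolean whenever it is a topos \cite{AcunaLinton79}. Maps into $2$ are used in \cite{RuizSolorzano25} to relate decidability and pre-cohesion, for toposes in which every non-initial object has a point. Finally, the statement of Proposition~\ref{PropDiscrete} is in \cite{Menni24}, together with the local connectedness of $p$. We have had only the statements of that paper at hand, which is why the detailed comparison above is with \cite{Menni18}.
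\end{remark}

From now on, subcategories are full and replete, ${2 = 1 + 1}$, and the words {\em dense}, {\em separated} and {\em sheaf} refer to the double-negation topology. So a subobject $U$ of $X$ is dense if ${\neg U = 0}$, and $F$ is a sheaf if ${\calE(u, F)}$ is bijective for every dense monomorphism $u$. Dense monomorphisms are stable under pullback. A subobject that is dense and complemented is the whole object. Any object with a map to $0$ is initial. We also use two standard facts about decidable objects.

\begin{itemize}
\item[(a)] They are closed under finite products and subobjects.
\item[(b)] Each of them has a dense monomorphism into a sheaf. Indeed, a complemented diagonal is closed, so decidable objects are separated, and a separated object is a dense subobject of its associated sheaf \cite[\S V.3]{MacLaneMoerdijk}.
\end{itemize}

\section{Decidable objects and singletons}

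We first identify the left inclusion.

\begin{lemma}\label{LemSingleton}
If $X$ is decidable then the singleton map ${X \rightarrow \Omega^X}$ factors through a monomorphism ${s : X \rightarrow 2^X}$.
\end{lemma}
\begin{proof}
The diagonal is complemented, so its characteristic map ${X \times X \rightarrow \Omega}$ factors through ${[\top, \bot] : 2 \rightarrow \Omega}$. Transposing, the singleton map is a composite ${X \rightarrow 2^X \rightarrow \Omega^X}$. The singleton map is always monic, and hence so is the first factor.
\end{proof}

If $\calS$ is Boolean then, for any ${p : \calE \rightarrow \calS}$, discrete objects are decidable: every diagonal in $\calS$ is a coproduct injection, and $p^*$ preserves finite products and finite coproducts. The lemma gives a converse.

\begin{proposition}\label{PropDiscrete}
Let $\calS$ be Boolean and ${p : \calE \rightarrow \calS}$ be hyperconnected. If $p^*$ has a left adjoint $p_!$ that preserves finite products then the discrete objects are exactly the decidable ones.
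\end{proposition}
\begin{proof}
Since ${p^* 2 \cong 2}$, we have bijections
$$\calE(Y, 2^X) \cong \calE(Y \times X, p^* 2) \cong \calS(p_! Y \times p_! X, 2) \cong \calE(Y, p^*(2^{p_! X}))$$
natural in $Y$, so $2^X$ is discrete for every $X$. A decidable $X$ is a subobject of $2^X$ by Lemma~\ref{LemSingleton}, and is therefore discrete.
\end{proof}

\section{Coreflective subcategories of decidable objects}

In this section, ${\calD \rightarrow \calE}$ is a coreflective subcategory that is closed under finite products and subobjects, and whose objects are all decidable. We write ${C : \calE \rightarrow \calD}$ for the coreflection and ${\beta_X : C X \rightarrow X}$ for the counit. Thus every map ${A \rightarrow X}$ with $A$ in $\calD$ factors uniquely through $\beta_X$.

Notice that $\calD$ contains $1$, so it contains all subterminal objects and in particular $0$. Notice also that $\beta_X$ is monic. Its kernel pair is a subobject of ${C X \times C X}$ and so lies in $\calD$, and then the two projections agree by uniqueness of factorizations through $\beta_X$.

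\begin{lemma}\label{LemLifting}
If ${u : U \rightarrow X}$ is a dense monomorphism and $A$ is in $\calD$ then every ${f : A \rightarrow X}$ factors uniquely through $u$.
\end{lemma}
\begin{proof}
The subobject ${f^{-1} U}$ of $A$ is the equalizer of two maps ${A \rightarrow \Omega}$, namely, its characteristic map and the constant $\top$. Factor these as
$$\xymatrix{
A \ar[r]<+.7ex>^-{g} \ar[r]<-.7ex>_-{h} & C \Omega \ar[r]^-{\beta_{\Omega}} & \Omega .
}$$
Since $\beta_{\Omega}$ is monic, ${f^{-1} U}$ is the equalizer of $g$ and $h$, that is, the pullback along ${\langle g, h \rangle}$ of the diagonal of ${C \Omega}$. As ${C \Omega}$ is decidable, ${f^{-1} U}$ is complemented. It is also dense, so it is all of $A$. Hence $f$ factors through $u$, uniquely because $u$ is monic.
\end{proof}

\begin{proposition}\label{PropMain}
The coreflection ${C : \calE \rightarrow \calD}$ has a right adjoint if and only if it reflects $0$. When it exists, the right adjoint is fully faithful and its essential image is ${\calE_{\neg\neg}}$.
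\end{proposition}
\begin{proof}
Assume that ${C \dashv \nabla}$. Right adjoints preserve subterminal objects, so ${\nabla 0}$ is subterminal and hence lies in $\calD$. The counit of ${C \dashv \nabla}$ then gives a map ${\nabla 0 \cong C(\nabla 0) \rightarrow 0}$. If ${C X}$ is initial, the map ${C X \rightarrow 0}$ transposes to ${X \rightarrow \nabla 0}$. So $X$ maps to $0$ and is initial.

Assume now that $C$ reflects $0$. Then each $\beta_X$ is dense. To see this, let ${N \rightarrow X}$ be its Heyting complement. The composite ${C N \rightarrow N \rightarrow X}$ factors through $\beta_X$, so ${C N}$ maps to ${N \cap C X = 0}$. Thus ${C N}$ is initial, and so is $N$.

Let ${m : A \rightarrow F}$ be any dense monomorphism with $A$ in $\calD$ and $F$ a sheaf. The functions
$$\xymatrix{
\calD(C X, A) \ar[rr]^-{m \circ (-)} && \calE(C X, F) && \ar[ll]_-{(-) \circ \beta_X} \calE(X, F)
}$$
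are natural in $X$. The left one is bijective by Lemma~\ref{LemLifting}. The right one is bijective because $\beta_X$ is dense and $F$ is a sheaf. So $F$ represents ${\calD(C(-), A)}$.

By (b), every $A$ in $\calD$ has such an $m$. Therefore $C$ has a right adjoint $\nabla$ whose values are sheaves. For an arbitrary sheaf $F$ we may take ${m = \beta_F}$, which shows that ${F \cong \nabla(C F)}$. So the essential image of $\nabla$ is ${\calE_{\neg\neg}}$.

Finally, the counit ${\epsilon : C F \rightarrow A}$ of ${C \dashv \nabla}$ corresponds to the identity of $F$ under the bijections above, so ${m \epsilon = \beta_F}$. On the other hand, $m$ factors through $\beta_F$ because $A$ is in $\calD$. The monomorphisms $m$ and $\beta_F$ thus factor through each other, so $\epsilon$ is an isomorphism and $\nabla$ is fully faithful.
\end{proof}

The two parts of the theorem follow at once.

\begin{corollary}\label{CorEquivalence}
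For any topos $\calE$, there is a UIAO with left inclusion ${\Dec(\calE)}$ and right inclusion ${\calE_{\neg\neg}}$ if and only if ${\Dec(\calE) \rightarrow \calE}$ has a right adjoint that reflects $0$.
\end{corollary}
\begin{proof}
Under either condition ${\Dec(\calE)}$ is coreflective so, by (a), we may take ${\calD = \Dec(\calE)}$. The first condition then says that $C$ has a fully faithful right adjoint with essential image ${\calE_{\neg\neg}}$, and the second says that $C$ reflects $0$. These are equivalent by Proposition~\ref{PropMain}.
\end{proof}

\begin{corollary}\label{CorPreCohesive}
For every pre-cohesive ${p : \calE \rightarrow \calS}$ with Boolean codomain, $p_*$ is a UIAO with left inclusion ${\Dec(\calE)}$ and right inclusion ${\calE_{\neg\neg}}$.
\end{corollary}
\begin{proof}
By Proposition~\ref{PropDiscrete}, $p^*$ restricts to an equivalence ${\calS \rightarrow \Dec(\calE)}$. Under this equivalence, $p_*$ is a coreflection onto ${\Dec(\calE)}$. It has the right adjoint $p^!$, which is fully faithful with essential image ${\calE_{\neg\neg}}$ by Proposition~\ref{PropMain}.
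\end{proof}

\begin{remark}
We may also let $\calD$ consist of the discrete objects of any hyperconnected $p$ with Boolean codomain. Proposition~\ref{PropMain} then says that $p$ is local if and only if $p_*$ reflects $0$, and that $p^!$ then has essential image ${\calE_{\neg\neg}}$. This recovers Proposition~4.5 in \cite{Menni18}. The further condition listed there, that discrete objects be separated, holds automatically because they are decidable.
\end{remark}

\section{A remark about the leftmost adjoint}

The proof of the theorem is complete. Corollary~4.6 in \cite{Menni18} supplements it with a criterion for pre-cohesion, quoted from \cite{Menni17}, and the singleton map gives a quick proof of this too. The construction of the left adjoint as an image was suggested by Lawvere and is developed in \cite{Menni17}. We need the fact that a reflective subcategory of a cartesian closed category is an exponential ideal if and only if the reflection preserves finite products \cite[A4.3.1]{elephant}.

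Assume that the equivalent conditions of Corollary~\ref{CorEquivalence} hold. Then ${\Dec(\calE)}$ is a topos, being equivalent to ${\calE_{\neg\neg}}$, and its inclusion preserves finite limits by (a). So we have a local hyperconnected ${p : \calE \rightarrow \Dec(\calE)}$.

\begin{proposition}
The morphism ${p : \calE \rightarrow \Dec(\calE)}$ is pre-cohesive if and only if $p^*$ is cartesian closed, that is, $A^B$ is decidable whenever $A$ and $B$ are.
\end{proposition}
\begin{proof}
If $p$ is pre-cohesive then ${\Dec(\calE)}$ is an exponential ideal, so the condition holds. For the converse it suffices to show that ${\Dec(\calE)}$ is a reflective exponential ideal.

Let $A$ be decidable and $X$ be arbitrary. Since $A$ is separated and ${Y \times \beta_X}$ is dense for every $Y$, the restriction map ${A^X \rightarrow A^{C X}}$ is monic. Its codomain is decidable by hypothesis, so $A^X$ is decidable.

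Now let ${T X = 2^{(2^X)}}$ and let ${e_X : X \rightarrow T X}$ be the natural map given by evaluation. For decidable $A$, the composite of $e_A$ with ${2^s : T A \rightarrow 2^A}$ is the monomorphism $s$ of Lemma~\ref{LemSingleton}, by symmetry of equality. So $e_A$ is monic. Factor $e_X$ as an epimorphism ${q : X \rightarrow Q}$ followed by a monomorphism ${n : Q \rightarrow T X}$. Then $Q$ is decidable because ${T X}$ is. For any ${f : X \rightarrow A}$ we have ${e_A f = (T f) n q}$, so $f$ coequalizes the kernel pair of $q$. As epimorphisms in a topos are regular, $f$ factors uniquely through $q$. Hence $q$ is a reflection of $X$ into ${\Dec(\calE)}$.
\end{proof}

In Lawvere's terms, the proof of Proposition~\ref{PropMain} explains why the two opposite subcategories are identical. A dense monomorphism from a decidable object to a sheaf is determined, up to isomorphism, by either of its ends, and the two ends are the discrete and the codiscrete form of one abstract set.

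\end{document}
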